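# A short proof of the asymptotic expansion for single-index copulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermanian and Lopez estimate the index of a single-index copula by trimmed pseudo-likelihood and state a first-order expansion of their estimator. We give a short proof, based on one pointwise bound: estimating the margins perturbs each log-likelihood term by a function that is small in $C^2$. As printed, the expansion is false, and we give two counterexamples. Under the original assumptions, we prove it in a corrected form with one explicit additional term. The intended formula follows under conditions that the original proof uses without listing them.

*Key words*: Conditional copulae, pseudo-likelihood, single-index models, trimming.

## 1 Introduction

### 1.1 The single-index framework

Conditional copulae describe the effect of covariates on dependence, separately from their effect on the margins (Patton, 2006). Fully nonparametric estimators, such as those of Gijbels et al. (2011), can handle only a few covariates. Fermanian and Lopez (2017), hereafter FL, therefore let the copula parameter depend on one linear index. Yang et al. (2018) added variable selection to this model. We revisit the main result of FL, their Theorem 3.1. All our references are to their arXiv version of April 2017.

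Let $(X_i,Z_i)$, $i\le n$, be i.i.d. copies of $(X,Z)\in\mathbb R^d\times\mathbb R^m$, and set $U_k=F_k(X_k|Z)$, where $F_k$ is the conditional cdf of $X_k$. Given $Z=z$, the vector $U$ follows a copula $C_{\theta_0(z)}$ from a family with densities $c_\theta$, $\theta\in\Theta\subset\mathbb R^q$, and
$$\theta_0(z)=\psi(\beta_0,\beta_0'z).$$
The index $\beta_0$ lies in a compact subset $\mathcal B$ of $\{\beta_1=1\}$. Derivatives in $\beta$ concern the other coordinates. We write $Y=\beta_0'Z$. The covariates have a density that is bounded below on a cube $\mathcal Z=[-M_z,M_z]^m$, and $\rho=\Pr(Z\in\mathcal Z)$.

The link is defined for general $\beta$ as in the proof of FL (their condition (A1), in the form used in their Lemmas A.4 and A.5):
$$\psi(\beta,y)=\Psi\big(\text{cdf of }U\text{ given }\beta'Z=y,\ Z\in\mathcal Z\big).\tag{1.1}$$
As there, $\Psi$ is Hadamard differentiable and $y\mapsto K(y):=C_{\psi(\beta_0,y)}$ is differentiable. We use the supremum norm for both.

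We also keep the conventions that the Taylor expansions and first-order conditions of FL require. The set $\Theta$ is compact and convex, and it contains the values of $\psi$ and of its estimator $\hat\psi$. The points $\theta_0(z)$ and $\beta_0$ are interior to $\Theta$ and $\mathcal B$.

### 1.2 The criterion and its expansion

Let $\hat U_i\in(0,1)^d$ be pseudo-observations and $\mathcal E_n=[\nu_n,1-\nu_n]^d$. Define
$$\omega=\mathbf 1(Z\in\mathcal Z),\qquad \omega_n=\omega\mathbf 1(U\in\mathcal E_n),\qquad \hat\omega_n=\omega\mathbf 1(\hat U\in\mathcal E_n).$$
We denote by $\mathbb P_n$ the average over the sample, and by $P$ integration against the law of $(U,Z)$ with estimated functions held fixed. Set $\mathbb G_n=n^{1/2}(\mathbb P_n-P)$. Functions of $z$ are extended by zero outside $\mathcal Z$.

Fix $\theta_*\in\Theta$ and put $\ell(\theta,u)=\ln c_\theta(u)-\ln c_{\theta_*}(u)$. This subtraction changes neither the estimator nor any derivative in $\theta$. Write $\psi_\beta(z)=\psi(\beta,\beta'z)$, and similarly $\hat\psi_\beta$. The estimator $\hat\beta$ of FL maximizes
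$$L_n(\beta)=\mathbb P_n\big[\hat\omega_n\,\ell(\hat\psi_\beta(Z),\hat U)\big]$$
over $\mathcal B$. Let $M(\beta)=E[\ln c_{\psi_\beta(Z)}(U)\,|\,Z\in\mathcal Z]$ and $\Sigma=\nabla^2M(\beta_0)$. Let $p$ and $\hat p$ be the Jacobians of $\psi_\beta$ and $\hat\psi_\beta$ at $\beta_0$. The theorem of FL states that, under their Assumptions 1–14,
$$\hat\beta-\beta_0=-\Sigma^{-1}A_n+o_P(n^{-1/2}),\qquad A_n:=\mathbb P_n\big[\omega_n\,p'\nabla_\theta\ell(\theta_0(Z),\hat U)\big].\tag{1.2}$$

This statement needs three corrections.

1. The matrix $\Sigma$ must be replaced by $\rho\Sigma$, because $M$ is a conditional expectation whereas $A_n$ averages over the whole sample.
2. The trimmed score is not conditionally centred, so the error $\hat p-p$ can contribute more than $n^{-1/2}$ (Example 1).
3. Inverting the Hessian leaves an error $o_P(|A_n|)$, which the assumptions do not force to be $o_P(n^{-1/2})$ (Example 2).

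Theorem 3.1 gives the expansion that does hold under the assumptions of FL. It then recovers the intended formula.

FL treat consistency, the Hessian and three score remainders by separate probabilistic estimates. Here, Lemma 2.1 handles the pseudo-observations once and for all. Consistency and the Hessian follow together, and the score is expanded by one algebraic identity. The envelopes $h$, $\tilde r_k$ and $r_3$ of their Assumptions 2, 4 and 8 are not needed, and we use none of their lemmas as results.

Several ingredients are borrowed. Reproducing envelopes come from Tsukahara (2005), and their use with trimming from FL. The orthogonality of $p$ to functions of the index is classical: see Klein and Spady (1993) and Lopez et al. (2013). The latter authors, like FL, combine it with Donsker equicontinuity. We prove it from the tower property, in the spirit of Newey (1994), without differentiating a conditional law in $\beta$.

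## 2 Consistency

Assumptions 1–7 below are consequences of those of FL, whose numbers appear in brackets. The letter $C$ denotes a constant that may change from line to line, and $\nabla^j\ell$ is a derivative in $\theta$.

Let $\langle t\rangle=\min(t,1-t)$, and let $\mathcal R_d$ be the class of products of $d$ reproducing u-shaped functions. Each factor $r$ is symmetric about $1/2$, decreases on $(0,1/2]$, and satisfies $r(t/2)\le Cr(t)$ there. Hence every $\Gamma\in\mathcal R_d$ satisfies
$$\Gamma(v)\le C\,\Gamma(u)\quad\text{if }\langle v_k\rangle\ge\langle u_k\rangle/2\text{ for all }k.\tag{2.1}$$

**Assumption 1** [1, 3]. We have $\nu_n\to0$ and $\delta_n=o(\nu_n)$. With probability tending to one, $|\hat U_i-U_i|<2\delta_n$ for all $i$ with $Z_i\in\mathcal Z$.

**Assumption 2** [2, 13]. The function $M$ is continuous and uniquely maximized at $\beta_0$, and $\Sigma$ is invertible.

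**Assumption 3** [4, 5, 8, 11]. There are $\Phi$, $\Gamma_1,\dots,\Gamma_d\in\mathcal R_d$ and $\alpha\in[0,1)$ such that, for $j=1,2$ and all $\theta,\tilde\theta,u,k$,
$$|\nabla^j\ell(\theta,u)|\le\Phi(u),\qquad|\nabla^j\ell(\theta,u)-\nabla^j\ell(\tilde\theta,u)|\le\Phi(u)|\theta-\tilde\theta|,$$
$$|\partial_{u_k}\nabla^j\ell(\theta,u)|\le\Gamma_k(u).$$
Only the $\Gamma_k$ are required to lie in $\mathcal R_d$. The variable
$$G_0=\omega\Big\{\Phi(U)+\sum_kU_k^\alpha(1-U_k)^\alpha\Gamma_k(U)\Big\}$$
is integrable.

**Assumption 4** [5, 9, 10]. The map $\beta\mapsto\psi_\beta(z)$ is $C^2$, and its gradient is Lipschitz uniformly in $z\in\mathcal Z$. For $j=0,1,2$,
$$\sup_{\beta\in\mathcal B,\,z\in\mathcal Z}|\nabla_\beta^j(\hat\psi_\beta-\psi_\beta)(z)|=o_P(1).$$

Fix a closed ball $\mathcal B_0\subset\mathcal B$ centred at $\beta_0$. Since $\Theta$ is bounded, Taylor's formula shows that the first two derivatives of $\psi_\beta(z)$ are bounded on $\mathcal B_0\times\mathcal Z$.

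From now on we work on the event of Assumption 1, with $n$ so large that $6\delta_n\le\nu_n$. We omit the observation index, and set $G=CG_0$ for a large enough $C\ge1$.

**Lemma 2.1.** *Let $D(\theta)=\ell(\theta,\hat U)-\ell(\theta,U)$. Under Assumptions 1 and 3, every observation with $\hat\omega_n=1$ or $\omega_n=1$ satisfies*
$$\sup_{\theta\in\Theta}|\nabla^jD(\theta)|\le\delta_n^{1-\alpha}G,\qquad j=0,1,2.$$

*Proof.* For such an observation, $\langle U_k\rangle\ge\nu_n-2\delta_n\ge4\delta_n$ for all $k$. So (2.1) applies with $u=U$ and any $v$ in the box with corners $U$ and $\hat U$. Moreover,
$$|\hat U_k-U_k|\le2\delta_n\le2\delta_n^{1-\alpha}U_k^\alpha(1-U_k)^\alpha.$$
Move from $U$ to $\hat U$ one coordinate at a time. The mean value theorem gives the bound for $j=1,2$. The case $j=0$ follows because $D(\theta_*)=0$ and $\Theta$ is convex and bounded. ∎

**Proposition 2.2.** *Let $L(\beta)=P[\omega\,\ell(\psi_\beta(Z),U)]$, which equals $\rho M(\beta)$ plus a constant. Under Assumptions 1–4,*
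$$\sup_{\mathcal B}|L_n-L|+\sup_{\mathcal B_0}|\nabla^2L_n-\nabla^2L|=o_P(1).$$
*Moreover, $\nabla^2L$ is continuous on $\mathcal B_0$, and $\hat\beta\to\beta_0$ in probability.*

*Proof.* Write $\ell_\beta=\ell(\psi_\beta(Z),U)$ and $\hat\ell_\beta=\ell(\hat\psi_\beta(Z),\hat U)$. Take either $j=0$ and $\beta\in\mathcal B$, or $j=2$ and $\beta\in\mathcal B_0$. When $\hat\omega_n=1$, Lemma 2.1 and Assumption 3 give
$$|\nabla^l\ell(\hat\psi_\beta,\hat U)-\nabla^l\ell(\psi_\beta,U)|\le\big(\delta_n^{1-\alpha}+|\hat\psi_\beta-\psi_\beta|\big)G,\qquad l=0,1,2.$$
By the chain rule and Assumption 4, uniformly in $\beta$ and over the sample,
$$\omega|\nabla_\beta^j\ell_\beta|\le CG,\qquad\hat\omega_n|\nabla_\beta^j(\hat\ell_\beta-\ell_\beta)|\le o_P(1)\,G.$$
If $\hat\omega_n\ne\omega$, then $U\notin[2\nu_n,1-2\nu_n]^d$. Therefore
$$\sup_\beta\big|\nabla^jL_n-\mathbb P_n[\omega\nabla^j_\beta\ell_\beta]\big|\le o_P(1)\,\mathbb P_nG+C\,\mathbb P_n\big[G\,\mathbf 1(U\notin[2\nu_n,1-2\nu_n]^d)\big].$$
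This is $o_P(1)$, since the last average has mean tending to zero.

Averages of dominated functions that are continuous in a compact parameter converge uniformly in probability to their mean, which is continuous (Newey and McFadden, 1994, Lemma 2.4). This applies to $\omega\nabla_\beta^j\ell_\beta$, whose mean is $\nabla^jL$ by dominated differentiation. Consistency follows because $\beta_0$ is the unique maximizer of the continuous function $L$ on the compact set $\mathcal B$. ∎

## 3 Asymptotic expansion

### 3.1 Notations and assumptions

Set $\hat\theta=\hat\psi_{\beta_0}$ and
$$f=\nabla\ell(\theta_0(Z),U),\qquad\hat f=\nabla\ell(\hat\theta(Z),U),\qquad T_n=\mathbb P_n[\omega_n(\hat p-p)'f].$$
Donsker properties are understood coordinate by coordinate.

**Assumption 5** [6, 7]. Almost surely, $f$ and $\hat f$ lie in a Donsker class $\mathcal F_1$, and $p$ and $\hat p$ lie in a Donsker class $\mathcal F_2$.

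**Assumption 6** [12]. We have $\sup_{\mathcal Z}|\hat\theta-\theta_0|=O_P(\eta_{1n})$ and $\sup_{\mathcal Z}|\hat p-p|=O_P(\eta_{2n})$, where
$$\delta_n^{1-\alpha}(\eta_{1n}+\eta_{2n})+\eta_{1n}\eta_{2n}+\eta_{1n}^2=o(n^{-1/2}).$$

**Assumption 7** [14]. Let $g$ be the supremum of $|\nabla\ell(\theta,v)|$ over $|\theta-\theta_0(Z)|\le\eta_{1n}$ and $|v-U|\le2\delta_n$. Let $S_n$ be the event that some $U_k$ is at distance less than $2\delta_n$ from $\nu_n$ or $1-\nu_n$. Then $P[\omega g\mathbf 1_{S_n}]=o(n^{-1/2})$.

The last assumption is not in the list of FL. It consists of two facts that they use in step b of their proof.

**Assumption 8.**

- (a) $\eta_{2n}P[(\omega-\omega_n)|f|]=o(n^{-1/2})$.
- (b) The class $\{h'f:h\in\mathcal F_2\}$ is Donsker.

FL attribute (a) to Assumption 7. That assumption concerns strips of width $O(\delta_n)$, whereas (a) concerns the whole trimmed region, of width $\nu_n\gg\delta_n$. Example 1 shows that (a) cannot be omitted. Condition (b) is discussed in Remark 3.3.

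### 3.2 Main results

**Theorem 3.1.**

*(i) Under Assumptions 1–7,*
$$\hat\beta-\beta_0=-\{(\rho\Sigma)^{-1}+o_P(1)\}(A_n+T_n)+o_P(n^{-1/2}).\tag{3.1}$$

*(ii) If Assumption 8 also holds, then $T_n=o_P(n^{-1/2})$, and*
$$\hat\beta-\beta_0=-(\rho\Sigma)^{-1}A_n+o_P(n^{-1/2}+|A_n|).$$
*This is (1.2), with $\rho\Sigma$ in place of $\Sigma$, as soon as $A_n=O_P(n^{-1/2})$.*

*Proof.* **a. Expansion of one summand.** Define
$$\chi=p'\nabla\ell(\theta_0,\hat U)+(\hat p-p)'f+p'(\hat f-f).$$
Since $\nabla\ell(\theta,\hat U)=\nabla\ell(\theta,U)+\nabla D(\theta)$, we have the identity
$$\hat p'\nabla\ell(\hat\theta,\hat U)-\chi=(\hat p-p)'\{\hat f-f+\nabla D(\hat\theta)\}+p'\{\nabla D(\hat\theta)-\nabla D(\theta_0)\}.$$
When $\hat\omega_n=1$, Assumption 3 and Lemma 2.1 bound the right-hand side by
$$O_P\big(\eta_{2n}\eta_{1n}+\eta_{2n}\delta_n^{1-\alpha}+\eta_{1n}\delta_n^{1-\alpha}\big)\,G,$$
uniformly over the sample. By Assumption 6,
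$$\nabla L_n(\beta_0)=\mathbb P_n[\hat\omega_n\chi]+o_P(n^{-1/2}).$$

**b. Change of trimming.** Both $|f|$ and $|\nabla\ell(\theta_0,\hat U)|$ are at most $g$. To bound $\hat f$, let
$$\kappa=\max\big(1,\sup_{\mathcal Z}|\hat\theta-\theta_0|/\eta_{1n}\big)=O_P(1),\qquad\varphi(t)=\nabla\ell(\theta_0+t(\hat\theta-\theta_0),U).$$
Then
$$\hat f-f=\kappa\{\varphi(1/\kappa)-\varphi(0)\}+\int_0^1\{\dot\varphi(t)-\dot\varphi(t/\kappa)\}\,dt,$$
so $|\hat f-f|\le2\kappa g+\kappa^2\eta_{1n}^2G$. Hence $|\chi|\le O_P(1)(g+\eta_{1n}^2G)$.

The indicators $\hat\omega_n$ and $\omega_n$ can differ only on $S_n$. Markov's inequality and Assumptions 6 and 7 therefore give $\mathbb P_n[(\hat\omega_n-\omega_n)\chi]=o_P(n^{-1/2})$. Thus
$$\nabla L_n(\beta_0)=A_n+T_n+\mathbb P_n[\omega_np'(\hat f-f)]+o_P(n^{-1/2}).$$

**c. The error in the link.** With $\hat\psi$ held fixed, $\mathbf 1(U\in\mathcal E_n)(\hat f-f)$ is a function of $(U,Y)$. Lemma A.1 gives $P[\omega_np'(\hat f-f)]=0$.

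The weights $\omega_np$ are bounded, and $P|\hat f-f|\le\sup_{\mathcal Z}|\hat\theta-\theta_0|\,PG=o_P(1)$. Lemma A.2 gives $\mathbb G_n[\omega_np'(\hat f-f)]=o_P(1)$. Therefore
$$\nabla L_n(\beta_0)=A_n+T_n+o_P(n^{-1/2}).$$

**d. Inversion.** By Proposition 2.2, $\nabla L_n(\hat\beta)=0$ with probability tending to one. The same proposition and the mean value theorem, applied row by row, give
$$0=\nabla L_n(\beta_0)+\{\rho\Sigma+o_P(1)\}(\hat\beta-\beta_0).$$
This proves (i).

**e. The term $T_n$.** We have $P|(\hat p-p)'f|=o_P(1)$. Lemma A.2, applied to the class in Assumption 8(b) with weights $\omega_n$, gives
$$\mathbb G_n[\omega_n(\hat p-p)'f]=o_P(1).\tag{3.2}$$
By Jensen's inequality, $\theta\mapsto E[\ell(\theta,U)|Z]$ is maximal at the interior point $\theta_0(Z)$. Dominated differentiation yields $E[f|Z]=0$. Consequently,
$$P[\omega_n(\hat p-p)'f]=-P[(\omega-\omega_n)(\hat p-p)'f]=o_P(n^{-1/2})$$
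by Assumption 8(a). This proves (ii). ∎

***Remark* 3.2.** Suppose that $A_n=O_P(n^{-1/2})$. By (i), formula (1.2) with $\rho\Sigma$ holds *if and only if* $T_n=o_P(n^{-1/2})$. Any limit law of $n^{1/2}A_n$ then transfers to $\hat\beta$ by Slutsky's lemma.

The condition on $A_n$ concerns only the estimation of the margins. Indeed, $\omega_np'f$ is centred by Lemma A.1, and $f$ is square integrable by Assumption 5. Lemma 2.1 then gives
$$A_n=O_P(n^{-1/2}+\delta_n^{1-\alpha}).\tag{3.3}$$
Corollary 3.2 of FL analyses $A_n$ under further assumptions, and we do not revisit it.

***Remark* 3.3.** Assumption 8(b) serves only to prove (3.2). FL derive it from permanence properties of Donsker classes, which apply when $f$ is bounded. In that case we do not need it either: Lemma A.2, applied to $\mathcal F_2$ with weights $\omega_nf$, gives (3.2).

For unbounded scores, Lemma A.3 proves (3.2) without any Donsker condition on $\hat p$. It suffices that $\hat\psi-\psi$ be jointly $C^2$, that $Z$ have a bounded density on $\mathcal Z$, and that $P|f|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. The moment condition holds for the Gaussian and Clayton examples of FL, whose scores grow logarithmically. We have not determined whether (3.2) follows from Assumptions 1–7 alone.

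### 3.3 Examples

The following examples show that (1.2) can fail even when $\rho=1$. They play no part in the proof. Their first-step estimators are artificial, but they satisfy Assumptions 1–14 of FL.

Let $Z$ be uniform on $\mathcal Z=[-1,1]^2$ and $X=U$. Take $\beta=(1,\gamma)$ with $|\gamma|\le1/10$ and $\gamma_0=0$. For $|\theta|\le1/2$, let
$$c_\theta(u)=1+\theta\phi(u_1)\phi(u_2),$$
where $\phi\not\equiv0$ is smooth, $|\phi|\le1$ and $\int_0^1\phi=0$. Let $\theta_0(z)=a(z_1)$, where $a\not\equiv0$ is smooth, $0\le a\le1/4$, and $a$ vanishes outside $[-1/2,1/2]$.

One can recover $\theta$ as an affine function $\Psi$ of the value of $C_\theta$ at a suitable point. Definition (1.1) then gives
$$\psi(\beta,y)=E[a(Z_1)|\beta'Z=y]=\tfrac12\int_{-1}^1a(y-\gamma t)\,dt,\qquad p(z)=z_2\dot a(z_1).$$

No function $\psi(\beta,\cdot)$ is constant, so distinct values of $\gamma$ give distinct functions $\psi_\beta$. Hence $\beta_0$ is identifiable and uniquely maximizes $M$, and $\Sigma=-P[p^2f^2]<0$. All derivatives of $\ell$ and $\psi$ are bounded, so the smoothness and envelope conditions of FL hold, with $\alpha=0$. In both examples, $\hat f=f$ and $\hat p-p$ is a bounded constant, so the Donsker conditions hold too. Throughout, $n$ is large.

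***Example 1: the trimming bias.*** Take $\phi(t)=\cos2\pi t$, $\delta_n=\eta_{1n}=1/n$, $\nu_n=n^{-1/10}$ and $\eta_{2n}=n^{-1/5}$. Set
$$\hat U=U+\delta_n(1-2U_1,0),\qquad\hat\psi(\beta,y)=\psi(\beta,y)+n^{-1/5}\gamma.$$
The rate conditions hold. So does Assumption 7, because $g$ is bounded and $\Pr(S_n)=O(1/n)$. However,
$$P[\omega_nf]=\Big(\int_{\nu_n}^{1-\nu_n}\phi\Big)^2\sim4\nu_n^2,$$
so $T_n=\{4+o_P(1)\}n^{-2/5}$. By (3.3), $A_n=O_P(n^{-1/2})$. Thus (3.1) gives $n^{2/5}\hat\gamma\to4/|\Sigma|$ in probability, whereas (1.2) would give $\hat\gamma=O_P(n^{-1/2})$.

***Example 2: slowly estimated margins.*** Let $\phi$ have compact support in $(0,1)$. Trimming then has no effect, and Assumptions 7 and 8 hold. Take $\delta_n=n^{-1/6}$, $\nu_n=n^{-1/12}$ and $\eta_{1n}=\eta_{2n}=1/n$. With $f_1=\partial_{u_1}f$, set
$$\hat U=U+\delta_n\big(\lambda(1+p)f_1,\,0\big),$$
where $\lambda>0$ is such that $\sup|\lambda(1+p)f_1|=1$.

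Consider the two link estimators $\psi$ and $\psi+\epsilon_n\gamma^2$, with $\epsilon_n=n^{-1/12}$. Denote their criteria by $L_n^0,L_n^1$ and their maximizers by $\hat\gamma^0,\hat\gamma^1$. Both have $T_n=0$ and the same
$$A_n=\{\lambda P[p^2f_1^2]+o_P(1)\}\delta_n.$$
By (3.1), both maximizers equal $\{b+o_P(1)\}\delta_n$ for some $b>0$.

Since $Pf=0$ and $P[p\nabla^2\ell(\theta_0,U)]=P[pf_1^2]=0$, Taylor's formula gives, at $\gamma=\hat\gamma^1$,
$$\begin{aligned}\nabla L_n^1-\nabla L_n^0&=2\epsilon_n\gamma\,\mathbb P_n\nabla\ell(\psi_\beta,\hat U)+o_P(\epsilon_n\delta_n^2)\\&=\{2b\lambda Pf_1^2+o_P(1)\}\epsilon_n\delta_n^2.\end{aligned}$$
The left-hand side equals $-\{\Sigma+o_P(1)\}(\hat\gamma^1-\hat\gamma^0)$. So $\hat\gamma^1-\hat\gamma^0$ is of exact order $n^{-5/12}$, and (1.2) fails for at least one of the two estimators.

## A Technical lemmas

**Lemma A.1.** *Under (1.1) and Assumption 4, $P[\omega\,p'\xi(U,Y)]=0$ whenever $\omega\,\xi(U,Y)$ is integrable.*

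*Proof.* Work conditionally on $Z\in\mathcal Z$. The law of $U$ given $Z$ depends on $Y$ only, so it is enough to show that $E[p(Z)|Y]=0$.

Fix a direction $e$ with $e_1=0$, and let $\beta=\beta_0+te$, with $t\to0$ along a sequence. Put $W=e'Z$ and $V_t=W-E[W|\beta'Z]$. These variables are uniformly bounded. Any $\tilde Z$ with $\beta'\tilde Z=\beta'Z$ satisfies $\beta_0'\tilde Z=Y+t(W-e'\tilde Z)$. The conditional cdf of $U$ given $\beta'Z$ is therefore, almost surely,
$$E[K(Y)|\beta'Z]=K(Y)+tV_t\dot K(Y)+o(t)$$
in supremum norm. Apply $\Psi$, using Hadamard differentiability along subsequences on which $V_t$ converges. This gives
$$V_t\lambda(Y)\to\nabla_\beta\psi_\beta(Z)\big|_{\beta_0}e=:p_e(Z)\quad\text{a.s.},$$
where $\lambda(y)=\dot\Psi_{K(y)}[\dot K(y)]$.

For bounded continuous $\varphi$, the tower property gives
$$E[V_t\varphi(Y)]=E\big[V_t\{\varphi(Y)-\varphi(\beta'Z)\}\big]\to0.$$
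Since $V_t$ is uniformly bounded, this limit extends to bounded measurable $\varphi$ by density in $L^1$. Take $\varphi=\lambda\mathbf 1_B$, for any Borel set $B$ on which $\lambda$ is bounded. Dominated convergence yields $E[p_e(Z)\mathbf 1_B(Y)]=0$, and the claim follows. ∎

The next lemma uses three textbook facts from van der Vaart and Wellner (1996). Here $\sigma_i$ are independent random signs, $h_i=h(U_i,Z_i)$, $\|\cdot\|$ is a supremum over a class of functions $h$, and expectations are outer if necessary.

- *Symmetrization* (Lemma 2.3.6):
$$\tfrac12E\Big\|\sum\sigma_i(h_i-Ph)\Big\|\le n^{1/2}E\|\mathbb G_nh\|\le2E\Big\|\sum\sigma_ih_i\Big\|.$$
- *Contraction* (Proposition A.1.10): $E\|\sum\sigma_iw_ih_i\|\le E\|\sum\sigma_ih_i\|$ for any fixed function $w$ with values in $[0,1]$.
- *Equicontinuity* (Corollary 2.3.12): a Donsker class is totally bounded for the standard deviation semimetric. Moreover, $E\|\mathbb G_nh\|\to0$ when $h$ ranges over differences of its members with standard deviation at most $\epsilon_n\to0$.

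**Lemma A.2.** *Let $h_0$ and a random $\hat h$ belong to a Donsker class $\mathcal F$, with $P|\hat h-h_0|=o_P(1)$. If $(w_n)$ is a uniformly bounded sequence of deterministic functions, then $\mathbb G_n[w_n(\hat h-h_0)]=o_P(1)$.*

*Proof.* By linearity, we may assume $0\le w_n\le1$. Choose $\epsilon_n\to0$ so that, with probability tending to one, $\hat h-h_0$ lies in
$$\mathcal D_n=\{h\in\mathcal F-h_0:P|h|\le\epsilon_n\}.$$
The centred class is relatively compact in $L^2$, so within it $L^1$ convergence to zero implies $L^2$ convergence to zero. Hence $\sup_{\mathcal D_n}\operatorname{Var}h\to0$. With suprema over $\mathcal D_n$, the three facts above give
$$E\|\mathbb G_n(w_nh)\|\le2n^{-1/2}E\Big\|\sum\sigma_ih_i\Big\|\le4E\|\mathbb G_nh\|+2\epsilon_n\to0.\qquad∎$$

The last lemma is needed only for Remark 3.3. It combines Assumption 4 with a standard integration by parts.

**Lemma A.3.** *Let $R=\max_{\mathcal Z}\beta_0'z$. Suppose that Assumption 4 holds, that $\hat\psi-\psi$ is $C^2$ in $(\beta,y)$, and that*
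$$P|f|^2<\infty,\qquad\int_0^R\big(P[|f|^2\mathbf 1(|Y|>t)]\big)^{1/2}\frac{dt}{R-t}<\infty.\tag{A.1}$$
*Then (3.2) holds. By Hölder's inequality, (A.1) holds if $Z$ has a bounded density on $\mathcal Z$ and $P|f|^{2+\varepsilon}<\infty$.*

*Proof.* Fix $j\ge2$, one coordinate $\Delta$ of $\hat\psi-\psi$, and the matching coordinate of $f$. On the slice $\{z\in\mathcal Z:\beta_0'z=y\}$, the variable $x=z_j$ fills an interval $[x_-(y),x_+(y)]$. Its endpoints are piecewise linear in $y$. Its length is concave and positive at $y=0$, so it is at least $(R-|y|)/C$.

At $\beta_0$, the first two derivatives of $\Delta(\beta,\beta'z)$ in $\beta_j$ are
$$Q_1(y,x)=\Delta_j+x\Delta_y,\qquad Q_2(y,x)=\Delta_{jj}+2x\Delta_{jy}+x^2\Delta_{yy},$$
where subscripts denote partial derivatives. Assumption 4 bounds both by some $\epsilon_n=o_P(1)$ on these intervals. They are polynomials in $x$ of degree at most two, so their $x$-derivatives are at most $C\epsilon_n/(R-|y|)$ there. Since $\partial_yQ_1=\frac12\partial_xQ_2$, the functions $h_\pm(y)=Q_1(y,x_\pm(y))$ satisfy
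$$|h_\pm|\le\epsilon_n,\qquad|\dot h_\pm(y)|\le C\epsilon_n/(R-|y|)\quad\text{a.e.}$$

Now $Q_1(Y,Z_j)=\mu h_+(Y)+(1-\mu)h_-(Y)$, where $\mu\in[0,1]$ is a fixed function of $Z$. Let $(w,h)$ be either $(\omega_n\mu f,h_+)$ or $(\omega_n(1-\mu)f,h_-)$. Writing $h(Y)=h(0)+\int_0^Y\dot h$ and applying Fubini's theorem, we get
$$|\mathbb G_n[wh(Y)]|\le C\epsilon_n\Big\{|\mathbb G_nw|+\sum_\pm\int_0^R\big|\mathbb G_n[w\mathbf 1(\pm Y>t)]\big|\frac{dt}{R-t}\Big\}.$$
Since $E|\mathbb G_n\xi|\le(P\xi^2)^{1/2}$ for any fixed $\xi$, condition (A.1) bounds the expectation of the term in braces uniformly in $n$. Summing over the coordinates gives (3.2). ∎
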